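\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\Kb}{\bar K}
\newcommand{\Fb}{\bar F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\bf\Large Rational solutions of isomonodromy systems\\[1mm]
of arbitrary rank and irregular type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
We study the irreducible rational solutions of an arbitrary isomonodromy
system, with no restriction on the rank, the genus, the number of times or
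the irregular singularities. They are all Schlesinger transforms of seed
solutions of bounded degree. Their number, up to gauge equivalence, is
determined by finitely many linear congruences with rational coefficients on
the exponents.

\section*{Introduction}

For special parameters, the Painlev\'e equations
$P_{\rm II},\dots,P_{\rm VI}$ have rational solutions, and these are all
known; see \cite{Murata,KLM,Mazzocco} and the references in \cite{Matsuda}.
Matsuda \cite{Matsuda} treated an equation of order four, the Noumi--Yamada
system of type $A_4^{(1)}$. He showed that its rational solutions are the
B\"acklund transforms of three seeds, with parameters
\[
(1,0,0,0,0),\qquad (\tfrac13,\tfrac13,\tfrac13,0,0),\qquad
(\tfrac15,\tfrac15,\tfrac15,\tfrac15,\tfrac15),
\]
and he expressed their existence by congruences modulo $\Z$.
G\'omez-Ullate, Grandati and Milson \cite{GGM} classified the rational
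solutions for all types $A_{2l}^{(1)}$. Diarra and Loray \cite{DL} classified
the algebraic solutions of irregular Garnier systems.

These results share two features. The solutions come from a bounded set of
seeds, and the parameters are subject to linear congruences with rational
coefficients. The proofs rest on explicit Laurent expansions or on special
properties of linear equations of rank two. In this paper, we prove both
features for the irreducible solutions of every isomonodromy system
\cite{JMU}.

We fix the following data.
\begin{itemize}
\item A finitely generated field $K$ over $\C$, with a transcendence basis
$t_1,\dots,t_n$, $n\geq1$. This is the field of times.
\item A smooth projective geometrically connected curve $X$ over $K$, with
function field $F$, and finitely many points $p_i\in X(K)$ with local
parameters $x_i\in F$.
\item A rank $r$ and a finite set $\Gamma$. To each $\gamma\in\Gamma$ are
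attached one of the points $p_i$, positive integers $e_\gamma,m_\gamma$, and
a polar part $q_\gamma\in z^{-1}K[z^{-1}]$, where $z^{e_\gamma}=x_i$. At each
$p_i$ we require $\sum e_\gamma m_\gamma=r$.
\end{itemize}
The $q_\gamma$ may vanish or coincide. Let $J_\gamma$ be the nilpotent Jordan
block of size $m_\gamma$. For $\theta\in\C^\Gamma$, the normal form at $p_i$
is
\[
E_{p_i}(\theta)=\bigoplus_{\gamma\text{ at }p_i}
\Bigl(\Kb((z))^{m_\gamma},\ d+dq_\gamma+(\theta_\gamma+J_\gamma)\frac{dz}{z}\Bigr),
\]
regarded as a connection of rank $r$ over $\Kb((x_i))$, relative to $\Kb$. At
every other point $p\in X(\Kb)$, let $E_p(\theta)$ be the trivial connection.

Choose $x\in F\setminus K$, and write $\partial=\partial/\partial x$ and
$\partial_k=\partial/\partial t_k$. A \emph{linear system} is a connection of
rank $r$ over $F$ relative to $K$, that is, an equation $\partial\Psi=A\Psi$
with $A\in M_r(F)$. We call it a \emph{solution with exponents $\theta$} if
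\begin{itemize}
\item[(a)] its formal completion at every $p\in X(\Kb)$ is isomorphic to
$E_p(\theta)$;
\item[(b)] it is irreducible over $\Kb F$;
\item[(c)] there are $B_k\in M_r(F)$ such that the equations
$\partial\Psi=A\Psi$, $\partial_k\Psi=B_k\Psi$ $(1\le k\le n)$ are
compatible.
\end{itemize}
For $K=\C(t_1,\dots,t_n)$, these are the irreducible rational solutions of
the isomonodromy system. For a finite extension $K$, they are the irreducible
algebraic solutions defined on the corresponding cover of the time space.

Let $N(\theta)\in\{0,1,2,\dots,\infty\}$ be the number of solutions with
exponents $\theta$, up to gauge transformations in $GL_r(F)$. These include
the Schlesinger transformations, and $N$ is periodic under $\Z^\Gamma$. Our
main theorem is the following.

\begin{theorem}\label{main}
For any data as above, the following hold.
\begin{itemize}
\item[\rm(1)] There is a finite-dimensional $\C$-subspace $V\subset F$,
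independent of $\theta$, such that every solution is gauge equivalent to the
system $F[\partial]/F[\partial]L$ defined by a seed operator
\[
L=a_r\partial^r+\dots+a_1\partial+a_0,\qquad a_0,\dots,a_r\in V.
\]
\item[\rm(2)] There are finitely many congruences
\[
\sum_{\gamma\in\Gamma}\ell_\gamma\theta_\gamma\equiv c\mod\Z
\qquad(\ell_\gamma\in\Z,\ c\in\Q)
\]
such that $N(\theta)$ depends only on which of them $\theta$ satisfies. In
particular, they decide whether a solution exists and whether it is unique,
and the finite values of $N$ are bounded.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $Q$ be the smallest affine subspace defined over $\Q$ that contains
$\theta$. Then $N(\theta')=N(\theta)$ for a set of rational points $\theta'$
which is dense in $Q\cap\R^\Gamma$.
\end{corollary}

For the Noumi--Yamada system of type $A^{(1)}_{2l}$, we have $X=\mathbb P^1$
and $r=2l+1$. There is a regular singularity at $0$ and one totally ramified
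block at $\infty$ \cite{Noumi}, so (b) is automatic. On the reflection
hyperplanes, the usual coordinates record in addition a flag at $0$, which
obeys equations of Riccati type. Theorem \ref{main} concerns the linear
system and does not count such flags. We do not treat reducible systems or
compute $V$. The field $K$ has to be fixed, as Picard's algebraic solutions
of $P_{\rm VI}$ show.

In the Fuchsian case, algebraic solutions are governed by finite braid orbits
\cite{Cousin}, and (2) is close to known results on local systems
\cite{Simpson93,BW,EK}. Braid orbits do not suffice in the irregular case:
every solution of $P_{\rm II}$ or $P_{\rm IV}$ is single-valued. The
difficulty is that the data prescribe the irregularity along the points
$p_i$, but not along the boundary of the time space. Our main new step,
Proposition \ref{apriori}, is an a priori bound for the latter. It takes the
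place of Matsuda's list of expansions at $t=\infty$.

We rely on the work of Kedlaya \cite{Ked2,Ked3} and Mochizuki \cite{Moc} on
irregular flat connections. Connections whose irregularity is bounded along
the whole boundary are studied by Hu and Teyssier \cite{HT} and by Mochizuki
\cite{Moc26}. Section 3 is a boundedness statement for such connections. We
claim no priority for it, and include a proof in the form that we need. The
use of the Gelfond--Schneider theorem in Section 6 follows Brieskorn's proof
of the monodromy theorem and Simpson \cite{Simpson93}.

The plan of the paper is as follows. In Section 1, we collect the tools. In
Section 2, we bound the behaviour of a solution at the boundary of the time
space. In Section 3, we construct the seeds. In Section 4, we show that $N$
is constructible when the exponents lie in a strip. In Section 5, we study
linearity and conjugation of the conditions on the exponents. In Section 6,
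we prove the main theorem.

\section{Bounded Functions and Flat Connections}

In this section, we fix the terminology and state the known results that we
use. The word \emph{bounded} always means bounded in terms of the fixed data,
independently of $\theta$ and of the solution.

\subsection{Bounded algebraic functions}

An element of $\Fb$ is \emph{bounded} if it is a root of a nonzero polynomial
in $\C[t_1,\dots,t_n,x][T]$ of bounded total degree. A differential form is
bounded if its coefficients in $dx,dt_k$ are. By elimination, boundedness is
preserved by a bounded number of field operations, conjugations and
differentiations. It is also preserved by solving equations of bounded degree
with bounded coefficients. A \emph{place} is a nontrivial valuation of $\Fb$
that is trivial on $\Kb$.

\begin{proposition}\label{bdd}
{\rm(1)} Let $f$ and $g\ne0$ be bounded. If $P$ is a place with $g(P)=0$ and
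$f(P)\neq\infty$, then $f(P)\in\Kb$ is bounded.

{\rm(2)} Let $w\in\Fb$, and suppose that $u=\partial w$ is bounded. Then $w$
is the sum of a bounded element and an element of $\Kb$.
\end{proposition}

\begin{proof}
(1) Since $g\notin\Kb$, elimination of $x$ gives an irreducible relation
$R(t,f,g)=0$ of bounded degree. The polynomial $R(t,T,0)$ is nonzero, and
$f(P)$ is a root of it.

(2) The normalized trace of $w$ to $F(u)$ is also a primitive of $u$, so
\begin{equation}\label{prim}
w\in\Kb F(\partial w).
\end{equation}
On the curve with this function field, $x$ and $w$ have bounded degree,
because the poles of $w$ are controlled by those of $u\,dx$. Choose a general
$x_0\in\C$ and a place $P$ with $x(P)=x_0$, and put $w_0=w-w(P)$. Then
$(x,w_0)$ satisfies a polynomial relation over $\Kb$ of bounded degree. A
polynomial of this degree vanishes on $(x,w_0)$ as soon as it vanishes to a
certain bounded order at $P$. This is a linear system for its coefficients.
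The entries of the system are bounded by (1), since the Taylor coefficients
of $w_0$ are $(\partial^{j-1}u)(P)/j!$. Hence it has a nonzero bounded
solution, and $w_0$ is bounded.
\end{proof}

Note that \eqref{prim} holds for every $w\in\Fb$.

\subsection{The Deligne--Malgrange order}

Let $M$ be a flat connection, relative to $\C$, over the function field of a
complex variety. Let $v$ be a divisorial valuation. Over a finite extension
$\kappa((u))$ of the completion, we have
$M=\bigoplus M_{\mathfrak a,\vartheta}$. Here $M_{\mathfrak a,\vartheta}$ has
a lattice on which $\nabla-d\mathfrak a$ is logarithmic, and the residue has
the single eigenvalue $\vartheta\in\C$. The polar parts $\mathfrak a$, with
multiplicities, are the \emph{irregular values}. Their largest pole order is
the \emph{slope} $\rho_v$. For $s=\sum s_{\mathfrak a,\vartheta}\in M$, we put
\[
v(s)=\min_{\mathfrak a,\vartheta}
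\bigl(\operatorname{ord}_u s_{\mathfrak a,\vartheta}+\re\vartheta\bigr)\,v(u),
\]
where $\operatorname{ord}_u$ refers to the lattice. This does not depend on
the choices. It is compatible with finite field extensions, flat subspaces
and exterior powers. If $v=v_P$ for a prime divisor $P$, and $\xi$ is a
vector field without a pole along $P$, then
\begin{equation}\label{loss}
v(\nabla_\xi s)\ge v(s)-1-\rho_v.
\end{equation}

On a smooth projective model, put $\dv s=\sum_P v_P(s)P$. If $M$ has rank
one, then $\dv s$ is the real part of the residue divisor of the closed form
$\nabla s/s$. By the residue theorem,
\begin{equation}\label{res}
\dv s\ \text{is numerically trivial if $M$ has rank one and $s\neq0$.}
\end{equation}

\subsection{Known results}

Let $Y$ be smooth and projective of dimension $d\ge2$, and let $D=\sum D_i$
be a simple normal crossing divisor outside which $M$ is nonsingular. We say
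that $M$ is \emph{good} on $(Y,D)$ if the following holds at every point of
$D$, after completion and extraction of roots of the local equations of the
$D_i$. The connection is a direct sum of connections $d+d\mathfrak a$
tensored with regular singular ones. Each $\mathfrak a$, and each difference
of two of them, is holomorphic or is a unit divided by a monomial. These
monomials are totally ordered by divisibility.

\begin{theorem}\label{known}
{\rm(1)} {\rm(\cite{Ked2,Ked3}, \cite[Chapter 16]{Moc})}
A flat algebraic bundle on a smooth quasi-projective variety is good on some
compactification, which may be taken to dominate a given one. Suppose that
two flat connections are nonsingular outside $D$ and have the same irregular
values at all divisorial valuations. By Kedlaya's numerical criterion, if one
of them is good on $(Y,D)$, then so is the other.

{\rm(2)} {\rm(\cite[Chapters 2 and 14]{Moc})}
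Let $M$ be good. For $\ba=(a_i)$ real, the sections with
$\dv s\ge-\sum a_iD_i$ form a vector bundle $\cP_\ba$. These bundles form a
parabolic bundle, and $\text{\rm par-}\ch_2\cdot H^{d-2}=0$ for every ample
$H$.

{\rm(3)} {\rm(\cite[Chapters 7 and 16]{Moc})}
If $M$ is good and irreducible, it has a pluriharmonic metric $h$ on
$Y\setminus D$ whose growth orders define the $\cP_\ba$. The associated Higgs
bundle $(E,\Phi)$ also extends, by growth orders, to a parabolic bundle.
Locally, after extraction of roots, this is a direct sum of parabolic Higgs
bundles $E_{\mathfrak a}$ on which $2\Phi-d\mathfrak a$ is logarithmic. The
$\mathfrak a$ are the irregular values of $M$, with the same multiplicities.

{\rm(4)} {\rm(\cite[Chapter 4]{Moc}, \cite[Chapter 12]{Sabbah})}
Good flat connections with given irregular values are equivalent to
Stokes-filtered local systems of complex vector spaces. The equivalence is
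compatible with restriction to curves transversal to $D$.

{\rm(5)} {\rm(\cite{JMU}, \cite[Chapter 4]{Moc})}
Consider a smooth family of pointed curves over a polydisc, with polar parts
such that they and their differences have constant pole orders. A connection
on one fibre with these irregular values extends to a good meromorphic flat
connection on the family. Morphisms between such flat connections extend
uniquely from one fibre.
\end{theorem}

\section{Solutions at the Boundary of the Time Space}

In this section, we bound the irregularity of a solution along all divisors
that do not dominate the time space.

Choose a smooth affine variety $B$ with function field $K$, and a smooth
projective compactification $\bar B$. After shrinking $B$, we may assume the
following.
\begin{itemize}
\item $X$ extends to a smooth projective family $\mathcal X\to B$, and the
$p_i$ are disjoint sections with local coordinates $x_i$.
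\item The determinations of the $q_\gamma$, and their differences, have
regular coefficients and constant pole orders on $B$.
\item The components of $\bar B\setminus B$ span
$\mathrm{NS}(\bar B)\otimes\C$.
\end{itemize}
Fix a smooth projective compactification $Y\to\bar B$ of $\mathcal X$. The
formal type, the irreducibility and the isomorphism of linear systems can be
tested on the fibre $X_t$ over a very general $t\in B$.

\subsection{The auxiliary forms}

Take a solution, and let $M$ be the flat connection over $F$ given by (c). At
a point $p\notin\{p_i\}$ of $X$, the formal horizontal sections of the linear
system span a lattice stable under the whole connection. Hence $M$ is a flat
bundle on $\mathcal X\setminus\bigcup p_i$ over a dense open subset of $B$.
This subset may depend on $M$.

Apply Theorem \ref{known} (1) and (3). The components of $2\Phi$ commute, so
$2\Phi$ has $r$ eigenforms
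\[
\alpha_j=y_j\,dx+\sum_k z_{jk}\,dt_k\qquad(1\le j\le r).
\]
Their coefficients lie in $\Fb$, because $\Phi$ is meromorphic on a
projective variety. Over the field generated by these coefficients, $M$ and
$\bigoplus_j(d+\alpha_j)$ have the same irregular values at every divisorial
valuation.

The forms $\alpha_j$ are closed. Indeed, near a general point, let $\Pi$ be
the projector onto a generalized eigenspace. The corresponding eigenform is a
constant multiple of $\operatorname{tr}(\Phi\Pi)$. Now $\partial_h\Phi=0$,
and $\partial_h\Pi$ is off-diagonal with respect to $\Pi$, so this trace is
closed. Thus
\begin{equation}\label{closed}
\partial z_{jk}=\partial_ky_j,
\end{equation}
and $z_{jk}\in\Kb F(y_j)$ by \eqref{prim}.

\subsection{The growth of the spectral curve}

Fix an integer $m\geq1$ larger than the pole orders of all $dq_\gamma$. Let
$\mathcal H$ be the space of pairs consisting of $t\in B$ and a spectral
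equation
\[
\lambda^r+\chi_1\lambda^{r-1}+\dots+\chi_r=0,\qquad
\chi_j\in H^0\bigl(X_t,\omega_{X_t}(m\textstyle\sum p_i)^{\otimes j}\bigr).
\]
After shrinking $B$ once more, $\mathcal H$ is the product of $B$ with an
affine space. Let $H_a$ be the coordinates on that space. The equation with
roots $y_j\,dx$ is a $K$-point of $\mathcal H$, so a solution gives functions
$H_a(M)\in K$.

\begin{proposition}\label{spectral}
There is a divisor $W$ on $\bar B$ such that
$H_a(M)\in H^0(\bar B,\mathcal O(W))$ for every solution. In particular, the
$y_j$ are bounded.
\end{proposition}

\begin{proof}
We first define the period section. Let $\mathcal T\subset\mathcal H$ be the
constructible set on which every root near $p_i$ has the form
$dq+O(dx_i/x_i)$, with $q$ a determination of some $q_\gamma$. It contains
the $K$-points given by solutions. For a point of $\mathcal T$, let $\Sigma$
be the normalization of the reduced spectral curve. It may be disconnected.
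Its points over the $p_i$ are called punctures, and $\Sigma^\circ$ is their
complement.

Stratify $\mathcal T$ and pass to finite \'etale covers of the strata. We
obtain finitely many smooth irreducible varieties $S$, over each of which the
$\Sigma$ form a smooth projective family. We may assume that the punctures
are disjoint sections with constant ramification indices, and that the
monodromy on $H^1(\Sigma^\circ,\Z/3)$ is trivial. It is enough to treat one
$S$, and we may assume that it dominates $B$.

Let $\mathcal V=H^1_{\rm dR}(\Sigma^\circ/S)$, with its Gauss--Manin
connection, and let $\varpi$ be the class of the tautological form $\lambda$.
Choose a smooth projective compactification $\bar S$ with simple normal
crossing boundary and a morphism $g:\bar S\to\bar B$. The local monodromies
are quasi-unipotent and trivial modulo $3$, hence unipotent. So $\mathcal V$
has a canonical extension $\bar{\mathcal V}$ with nilpotent residues, which
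commutes with pull-back \cite{Deligne}. After blowing up in the boundary, we
can write locally $\varpi=\varpi_0/f$, where $(\varpi_0,f)$ is a nowhere
vanishing section of $\bar{\mathcal V}\oplus\mathcal O$. Let $\Xi$ be the
divisor $f=0$.

We next prove the following claim: \emph{if a boundary component $G$
dominates $\bar B$ and is not contained in $\Xi$, then no $H_a$ has a pole
along $G$.}

Take a disc $\mathbb D$, with coordinate $\epsilon$, which meets $G$
transversally at a general point and lies in a fibre $g^{-1}(t_0)$,
$t_0\in B$. Over $\mathbb D$, the curve $X_{t_0}$ and the polar parts $q$ are
constant. Since $\varpi$ is regular at $\epsilon=0$, so is
$\nabla_{\epsilon\partial_\epsilon}\varpi$.

Let $\tilde\lambda=y\,d\xi$ be the pull-back of the Liouville form of
$T^*X_{t_0}$ to the total space of the $\Sigma^\circ$, where $\xi$ is a local
coordinate on $X_{t_0}$. Then
\[
d\tilde\lambda=\frac{d\epsilon}{\epsilon}\wedge\eta,\qquad
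\eta=(\epsilon\partial_\epsilon y)\,d\xi,\qquad
\nabla_{\epsilon\partial_\epsilon}\varpi=[\eta].
\]
The first equation shows that $\eta$ is a regular relative form on
$\Sigma^\circ$. Near a puncture, write $x_i=u^e$. Then
$\tilde\lambda=dq+\varphi(u,\epsilon)\,du/u$, with $\varphi$ holomorphic and
$q$ independent of $\epsilon$. Hence $\eta$ has at most simple poles at the
punctures.

After a ramified base change, take a semistable model
$\pi:\mathcal C\to\mathbb D$ of the pointed curves which maps to
$X_{t_0}\times\mathbb D$. The canonical extension is
$R^1\pi_*\Omega^\bullet_{\mathcal C/\mathbb D}(\log)$, and it contains
$\pi_*\Omega^1_{\mathcal C/\mathbb D}(\log)$ as a subbundle \cite{SZ}. Here
logarithmic poles are allowed along the punctures and the special fibre.
Since $[\eta]$ is regular, $\eta$ is a regular section of
$\Omega^1_{\mathcal C/\mathbb D}(\log)$.

Consider a component of the special fibre that dominates $X_{t_0}$. At a
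general point of it, $(\xi,\epsilon)$ are coordinates. So
$\epsilon\partial_\epsilon y$ has no pole along it, and therefore neither has
$y$. These components account for all roots of the spectral equation. Hence
the $\chi_j$ have no pole along $X_{t_0}\times\{0\}$, which proves the claim.

By the claim, the poles of the $H_a$ on $\bar S\setminus\Xi$ lie over a
proper closed subset of $\bar B$. So there is an effective divisor $W$ with
\begin{equation}\label{W}
\dv H_a+g^*W\ge0\quad\text{on }\bar S\setminus\Xi .
\end{equation}

We last consider a solution whose $K$-point lifts to $S(K')$, with $K'/K$
finite. Enlarge $K'$ so that every $\alpha_j$ is defined over $K'F(y_j)$. On
each component of $\Sigma^\circ$, the form $\lambda$ is then the relative
part of a regular closed form $\alpha_j$. Hence the pull-back of $\varpi$ to
$K'$ is horizontal.

Let $v$ be the valuation of a prime divisor of $\bar B$, extended to $K'$. A
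horizontal section of a logarithmic connection with nilpotent residue has no
pole. So $\varpi$ is regular at $v$, and the centre of $v$ on $\bar S$ lies
outside $\Xi$. Now \eqref{W} gives $v(H_a(M))\ge-v(W)$.
\end{proof}

\subsection{The time components}

By Proposition \ref{spectral}, \eqref{closed} and Proposition \ref{bdd} (2),
we can write
\begin{equation}\label{split}
\alpha_j=\omega_j+c_j,\qquad \omega_j\ \text{bounded},\quad
c_j\in\textstyle\sum_k\Kb\,dt_k .
\end{equation}
We use irreducibility to compare the constants of integration $c_j$.

\begin{proposition}\label{diff}
The differences $\alpha_j-\alpha_l$ are bounded.
\end{proposition}

\begin{proof}
Cover $X$ by finitely many open sets on which
$\Omega^1_{\mathcal X}(\log\sum p_i)|_X$ has a frame $d\xi,dt_k$ or
$dx_i/x_i,dt_k$. We say that a form vanishes at a place if all its
coefficients in such a frame vanish there. Join $j$ and $l$ by an edge if
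$\alpha_j$ and $\alpha_l$ are conjugate over $\Kb F$, or if
$\alpha_j-\alpha_l$ vanishes at some place.

We first show that $\alpha_j-\alpha_l$ is bounded for every edge. For
conjugate forms this follows from \eqref{split}. Suppose that
$\alpha_j-\alpha_l$ vanishes at $P$. Its coefficients in the frame are $y$
and $w_k+c_k$, with $y,w_k$ bounded and $c_k\in\Kb$. If $y\ne0$, then
$c_k=-w_k(P)$ is bounded by Proposition \ref{bdd} (1). If $y=0$, closedness
gives $w_k+c_k\in\Kb$, so $\alpha_j=\alpha_l$.

It remains to show that the graph is connected. Suppose that $I$ is a proper
connected component. The collection $(\alpha_j)_{j\in I}$ is defined over
$\Kb F$. Restrict $E$ to a very general fibre $X_t$, keeping all components
of $\Phi$, including those along the $dt_k$. Let $\Pi$ be the projector onto
the sum of the joint generalized eigenspaces belonging to $I$. Away from the
$p_i$, the eigenvalues belonging to $I$ never meet the others, so $\Pi$ is
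holomorphic.

Near $p_i$, use the decomposition of Theorem \ref{known} (3). On each lattice
of $E_{\mathfrak a}$, the components of $2\Phi-d\mathfrak a$ in the
logarithmic frame are holomorphic. Their joint eigenvalues at the puncture
are the values of the forms $\alpha_j-d\mathfrak a$. Those with $j\in I$
again differ from the others. Hence $\Pi$ preserves all lattices, and
$|\Pi|_h=O(|x_i|^{-\delta})$ for every $\delta>0$.

Thus $\Pi$ is an endomorphism of the Higgs bundle underlying a harmonic
bundle on the punctured curve. By the Weitzenb\"ock formula
\cite[Section 4]{Simpson90}, $\log|\Pi|_h$ is subharmonic. By the growth
estimate, it extends subharmonically to $X_t$, so it is constant. The same
formula then gives $\partial_h\Pi=0$ and $[\Phi^\dagger,\Pi]=0$ along $X_t$.
Therefore $\Pi$ is flat and bounded. It is a nontrivial idempotent
endomorphism of the meromorphic connection $M|_{X_t}$, which contradicts (b).
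\end{proof}

\subsection{Summary}

Adding to $\nabla$ a closed form on $K$ does not change the linear system. We
use this freedom to normalize $M$.

\begin{proposition}\label{apriori}
Every solution extends to a flat connection $M$ with the following
properties.

{\rm(1)} There are bounded closed forms $\beta_1,\dots,\beta_r$ such that,
over the extension $\tilde F$ of $F$ generated by their coefficients, $M$ and
$\bigoplus_j(d+\beta_j)$ have the same irregular values at every divisorial
valuation.

{\rm(2)} $M$ is nonsingular outside a divisor of $Y$ of bounded degree.
\end{proposition}

\begin{proof}
The closed form $\frac1r\sum\alpha_j$ is defined over $F$. By Proposition
\ref{diff}, it is the sum of $c_1$ and a bounded form. Restrict it to the
multisection $x=x_0$, for a general $x_0\in\C$, and take the normalized trace
to $K$. We obtain a closed form $\beta_0$ on $K$, and $\beta_0-c_1$ is
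bounded by Proposition \ref{bdd} (1). Replace $\nabla$ by $\nabla-\beta_0$
and put $\beta_j=\alpha_j-\beta_0$. This gives (1).

Let $b$ be a prime divisor of $B$, and let $Y_b$ be its inverse image in
$\mathcal X$. Apart from a set of such divisors of bounded total degree, the
$\beta_j$ have no pole above $Y_b$, so $M$ is regular singular there.

We show that the monodromy around $Y_b$ is scalar. Take a small polydisc
$U\subset B$ around a general point of $b$, and a very general $t\in U$. By
Theorem \ref{known} (5), $M|_{X_t}$ extends to a flat connection $M'$ over
$U$, singular only along the $p_i$. Locally over $U\setminus b$, the
connections $M$ and $M'$ are isomorphic. The isomorphism is unique up to a
scalar by (b). Since $M'$ has no monodromy around $Y_b$, the assertion
follows.

The boundary components span $\mathrm{NS}(\bar B)\otimes\C$. Hence any finite
set of complex residues along divisors of $B$ is realized by a closed
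logarithmic form on $\bar B$ whose other poles lie in the boundary. Adding
such a form to $\nabla$ removes these scalar monodromies and does not change
the irregular values. This gives (2).
\end{proof}

\section{Reduction to Seed Solutions}

In this section, we construct a cyclic vector with few poles. The vanishing
of the parabolic Chern character plays the role of the residue formula for
the Hamiltonian in \cite{Matsuda}. Let $M$ be as in Proposition
\ref{apriori}.

\subsection{Good models}

\begin{proposition}\label{model}
The connection $M\otimes\tilde F$ is good on a model $(\tilde Y,D)$ of
$\tilde F$ which has a morphism to $Y$ and a very ample divisor $H$. The
triple $(\tilde Y\to Y,D,H)$ belongs to one of finitely many algebraic
families, independent of the solution. The slopes along $D$ are bounded.
\end{proposition}

\begin{proof}
The graph of the coefficients of $(\beta_j)$ is a subvariety of bounded
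degree in the product of $Y$ with an affine space. Hence all tuples of closed
forms with this bound, together with a divisor of $Y$ of bounded degree, are
parametrized by finitely many irreducible varieties. Let $Z$ be one of them.

Apply Theorem \ref{known} (1) to $\bigoplus(d+\beta_j)$ at the geometric
generic point of $Z$, including the inverse image of the given divisor in
$D$. This is allowed because $\overline{\C(Z)}$ is isomorphic to $\C$ as a
field. For this direct sum, goodness means the following. For each $\beta$
among the $\beta_j$ and $\beta_j-\beta_l$, there is a divisor $R_\beta\ge0$
supported on $D$ such that
\[
\beta\in H^0\bigl(\tilde Y,\Omega^1(\log D)(R_\beta)\bigr),
\]
and the residue of $\beta$ along every component of $R_\beta$ is a nowhere
vanishing section of $\mathcal O(R_\beta)$ on that component. Moreover, the
$R_\beta$ are locally totally ordered.

These conditions spread out over a dense open subset of a finite cover of
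$Z$. Noetherian induction gives finitely many families. By Proposition
\ref{apriori} and the second assertion of Theorem \ref{known} (1), $M$ is
good on the same model.
\end{proof}

\subsection{A bounded lattice}

Let $D=\sum_{i\in I}D_i$ and $d=n+1$. The cardinality of $I$ is bounded, and
so are all intersection numbers of the $D_i$, $H$ and the Chern classes of
$\tilde Y$.

\begin{proposition}\label{lattice}
There are $\ba\in[0,1]^I$ and a bounded integer $k$ such that $\cP_\ba(kH)$
has a nonzero section.
\end{proposition}

\begin{proof}
Let $\ba\in[0,1]^I$, and let $M_1\subset M\otimes\tilde F$ be a flat
subspace. By \eqref{res} applied to $\det M_1$,
\begin{equation}\label{c1}
c_1(M_1\cap\cP_\ba)\equiv\sum_i\nu_iD_i,\qquad|\nu_i|\le r.
\end{equation}

We first bound the maximal Mumford slope. The connection maps $\cP_\ba$ to
$\cP_\ba\otimes\Omega^1(cD)$, and $\Omega^1(cD)$ embeds in a sum of copies of
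$\mathcal O(c'H)$, with $c,c'$ bounded. Suppose that a step of the
Harder--Narasimhan filtration of $\cP_\ba$ is not flat. Its second
fundamental form is then nonzero, so the slope drops by at most $c'H^d$ at
that step. The first nonzero flat step has bounded slope by \eqref{c1}. Hence
$\mu_{\max}(\cP_\ba)$ is bounded above.

We next bound $\ch_2$ from below for one $\ba$. For $0<b\le1$, let $g_{i,b}$
be the $H$-degree on $D_i$ of the graded piece of weight $b$ of
$\cP_{\mathbf 1}|_{D_i}$. By Theorem \ref{known} (2) and the definition of
the parabolic Chern character,
\[
0=\ch_2(\cP_{\mathbf 1})H^{d-2}-\sum_{i,b}b\,g_{i,b}+O(1).
\]
On the other hand, filtering $\cP_{\mathbf 1}/\cP_\ba$ by graded pieces gives
\[
\ch_2(\cP_\ba)H^{d-2}=\ch_2(\cP_{\mathbf 1})H^{d-2}
-\sum_i\sum_{b>a_i}g_{i,b}+O(1).
\]
In both formulas, $O(1)$ is a combination of the numbers $D_iD_jH^{d-2}$ with
bounded coefficients. Integrating the second formula over $[0,1]^I$ and using
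the first, we see that the mean of $\ch_2(\cP_\ba)H^{d-2}$ is bounded. Choose
$\ba$ for which this number is at least its mean.

By Riemann--Roch and \eqref{c1}, the coefficient of degree $d-1$ in the
Hilbert polynomial of $\cP_\ba$ takes finitely many values. The coefficient
of degree $d-2$ is bounded below. On a bounded family of polarized varieties,
reflexive sheaves of fixed rank with these two properties and with
$\mu_{\max}$ bounded above form a bounded family (\cite{Maruyama},
\cite[Theorem 4.4]{Langer}). Hence a bounded twist of $\cP_\ba$ is globally
generated.
\end{proof}

\subsection{The seed operator}

\begin{proposition}\label{seed}
There are a finite-dimensional $\C$-subspace $V\subset F$ and a constant $C$
with the following property. Every solution has a cyclic vector $s$,
annihilated by an operator of order $r$ with coefficients in $V$, such that
$s_j=\nabla_\partial^js$ satisfy
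\begin{equation}\label{local}
v_p(s_j)\ge-C\quad(0\le j<r),\qquad
v_p(s_0\wedge\dots\wedge s_{r-1})\le C
\end{equation}
at every $p\in X(\Kb)$.
\end{proposition}

\begin{proof}
Proposition \ref{lattice} gives a nonzero $\tilde s\in M\otimes\tilde F$ with
$\dv\tilde s\ge-D-kH$, where we take $H$ effective. The field $\tilde F$ has
a basis over $F$ consisting of bounded elements. For some member $f$ of this
basis, $s=\operatorname{Tr}_{\tilde F/F}(f\tilde s)$ is nonzero. For a prime
divisor $P$ of $Y$, every extension of $v_P$ to $\tilde F$ comes from a prime
divisor of $\tilde Y$. Hence $\dv s$ is bounded below on $Y$ by minus an
effective integral divisor of bounded degree.

The singular locus and the slopes of $M$ are bounded. So \eqref{loss} gives
an effective integral divisor $\Delta$ of bounded degree with
\[
\dv s_j\ge-\Delta\qquad(0\le j\le r).
\]
Let $w_j\in\det M$ be the exterior product of $s_0,\dots,s_r$ with $s_j$
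omitted. By (b), $s$ is cyclic, so $w_r\ne0$. Every nonzero $w_j$ satisfies
$\dv w_j+r\Delta\ge0$. By \eqref{res}, the effective real divisor
$\dv w_r+r\Delta$ has degree $r\deg\Delta$. This proves \eqref{local}.

The same divisor dominates the poles of all the functions $w_j/w_r\in F$. Its
integral part is dominated by a hypersurface section of bounded degree. Hence
these functions have a common denominator and numerators in a fixed
finite-dimensional space $V$. The relation $\sum_j(-1)^j(w_j/w_r)s_j=0$ gives
the operator.
\end{proof}

\section{Solutions for Exponents in a Strip}

In this section, we count the solutions whose exponents lie in
\[
\mathfrak S=\{\theta\in\C^\Gamma:\ |\re\theta_\gamma|<1\text{ for all }\gamma\}.
\]
The integer translates of $\mathfrak S$ cover $\C^\Gamma$.

\begin{proposition}\label{constr}
The function $N$ takes finitely many values. Each of its level sets agrees on
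$\mathfrak S$ with a Zariski constructible subset of $\C^\Gamma$.
\end{proposition}

\begin{proof}
For an operator $L$ of order $r$ with coefficients in $V$, let $M_L$ be the
corresponding system, with basis $1,\partial,\dots,\partial^{r-1}$. Give
$E_p(\theta)$ its standard basis, consisting of the coordinate vectors
multiplied by $z^j$, $0\le j<e_\gamma$. For $\theta\in\mathfrak S$, the order
with respect to this basis differs from $v_p$ by a bounded amount. By
\eqref{local}, there is therefore a constant $C_1$ such that every solution
with exponents in $\mathfrak S$ has a seed $L$ satisfying
\begin{itemize}
\item[(a$'$)] at every $p$, there is a formal isomorphism
$G_p:M_L\to E_p(\theta)$ such that $G_p^{\pm1}$ have poles of order at most
$C_1$.
\end{itemize}
We show that, for $\theta\in\mathfrak S$, the conditions (a$'$), (b), (c) and
the isomorphism of two such systems can be expressed with a bounded number of
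unknowns in $\Kb$.

Let $\Delta_L$ consist of the $p_i$, the zeros and poles of $dx$, and the
poles of the $a_j/a_r$. Its cardinality is bounded, and so are the pole
orders of the connection matrix. Outside $\Delta_L$, condition (a$'$) holds
with $G_p^{\pm1}$ regular.

\emph{The formal type.} Let $\mathcal D$ be the covariant derivative along
$x_p\,d/dx_p$ on $\operatorname{End}E_p(\theta)$, where $x_p$ is a local
parameter. After ramification, $\mathcal D$ is a sum of operators
\[
x_p\frac{d}{dx_p}+x_p\frac{d(q-q')}{dx_p}+\vartheta+(\text{nilpotent}),
\qquad|\re\vartheta|<2.
\]
On series of order at least $3$, each has an inverse which does not decrease
the order. Hence an equation $\mathcal DT=\varepsilon(1+T)$, with
$\varepsilon$ of order at least a suitable constant $C_2$, has a unique
solution $T$ of large order, obtained by iteration. So a connection that
agrees with the normal form to order $C_2$ is transformed into it by a gauge
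transformation $1+O(x_p)$. Thus (a$'$) is equivalent to the existence of
truncations of the $G_p$, $p\in\Delta_L$, of bounded length.

\emph{Irreducibility.} Assume (a$'$). A subsystem of rank $k$ is a stable
decomposable line in $\bigwedge^kM_L$. Consider its saturation in the trivial
bundle given by the basis. Its degree is minus the sum of the residues at the
points of $\Delta_L$. The real part of the residue at $p$ is the order $v_p$
of a local generator, which is bounded by (a$'$). Hence the line is spanned
by a vector with coordinates in a Riemann--Roch space of bounded degree.

\emph{Isomorphism.} The horizontal endomorphisms of $E_p(\theta)$ have poles
of bounded order. By (a$'$), a morphism $M_L\to M_{L'}$ therefore has poles
of bounded order, all on $\Delta_L\cup\Delta_{L'}$. The space of morphisms
commutes with the extension from $K$ to $\Kb$.

\emph{Compatibility.} Assume (a$'$) and (b). Consider the linear equation
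\begin{equation}\label{zc}
\partial B_k-[A,B_k]=\partial_kA.
\end{equation}
For the normal form, in the coordinate $x_p$, it has a solution given by the
time derivatives of the $q_\gamma$. Any other solution differs from it by a
horizontal endomorphism. Transforming by $G_p$, we see that every solution of
\eqref{zc} over $\Kb F$ has poles of bounded order, all on $\Delta_L$. If one
exists, then one exists over $F$, by taking a trace.

The solvability of \eqref{zc} for all $k$ implies (c). Indeed, the remaining
curvature commutes with $\nabla_\partial$. By (b), it is a scalar two-form
$\kappa$ on $K$. Taking matrix traces shows that $\kappa$ is exact on $F$.
Restricting a primitive to a multisection and taking the normalized trace to
$K$ shows that $\kappa$ is exact on $K$. So it is removed by adding scalars
to the $B_k$.

Each condition is thus equivalent, for $\theta\in\mathfrak S$, to a first
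order formula in the field $\Kb$. Its free variables are $\theta$ and the
complex coordinates of the operators in $V^{r+1}$; note that the derivatives
of the $a_j$ are linear in these coordinates. By Chevalley's theorem, such a
formula defines a constructible set over $\Kb$. Its complex points form a
constructible set over $\C$, as one sees by expanding the equations in a
$\C$-basis of $\Kb$.

Hence, on $\mathfrak S$, the number $N(\theta)$ counts the classes of a
constructible equivalence relation on a constructible family of sets. The
quotient is again a constructible family, by elimination of imaginaries in
algebraically closed fields. The cardinality of its fibres is a constructible
function with finitely many values. The proposition follows by periodicity.
\end{proof}

\section{Conditions on the Exponents}

In this section, we show that the level sets of $N$ are defined by linear
congruences, and that they have a further symmetry. We call a set
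$Q+\Z^\Gamma$ \emph{linear} if $Q$ is a translate, by a complex vector, of a
linear subspace defined over $\Q$. We write
$\mathbf e(\theta)=(e^{2\pi i\theta_\gamma})_\gamma$. Linear sets are the
inverse images under $\mathbf e$ of the cosets of subtori.

\subsection{Linearity}

\begin{proposition}\label{linear}
Let $\Theta\subset\C^\Gamma$ be invariant under $\Z^\Gamma$, and suppose that
it agrees on $\mathfrak S$ with a constructible set. Put $\Theta_0=\Theta$
and $\Theta_{k+1}=\overline{\Theta_k}\setminus\Theta_k$, with Euclidean
closures. Then each $\overline{\Theta_k}$ is a finite union of linear sets,
and $\Theta_k$ is empty for large $k$.
\end{proposition}

\begin{proof}
Let $Z$ be the constructible set. The set $\overline\Theta$ agrees on
$\mathfrak S$ with the algebraic set $\overline Z$, so it is analytic by
periodicity. Let $Q$ be a component of $\overline Z$ that meets
$\mathfrak S$. By the identity theorem, $Q$ is an irreducible component of
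$\overline\Theta$. Every component of $\overline\Theta$ that meets
$\mathfrak S$ arises in this way, so there are finitely many of them.

Let $\Lambda\subset\Z^\Gamma$ be the stabilizer of $Q$. The integer vectors
$\nu$ for which $Q-\nu$ meets $\mathfrak S$ form finitely many cosets of
$\Lambda$. Hence $\re Q$ lies within a finite distance of $\Lambda$. A
rational linear form vanishing on $\Lambda$ therefore has bounded real part
on the algebraic variety $Q$, and so is constant on $Q$. Thus
$Q\subset\theta_0+\Lambda\otimes\C$ for any $\theta_0\in Q$. Equality holds,
because $Q$ contains the Zariski dense subset $\theta_0+\Lambda$.

The set $\Theta_1$ satisfies the hypothesis with $\overline Z\setminus Z$,
which has smaller dimension. We conclude by induction.
\end{proof}

\subsection{Conjugation of the Stokes data}

\begin{proposition}\label{conj}
If $\sigma\in\operatorname{Aut}(\C)$ and
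$\mathbf e(\theta')=\sigma(\mathbf e(\theta))$, then $N(\theta')=N(\theta)$.
\end{proposition}

\begin{proof}
Take a solution with exponents $\theta$, a flat extension $M$, and a good
model. Apply $\sigma$ to the coefficients of its Stokes-filtered local
system, keeping the variety and the irregular values fixed. By Theorem
\ref{known} (4), we obtain a good meromorphic flat connection $M^\sigma$. It
is algebraic, by GAGA applied to its Deligne--Malgrange lattice.

On a very general fibre, the Stokes data of $M^\sigma$ are the conjugates of
those of $M$. In particular, $M^\sigma$ is irreducible there. The formal type
is determined by the irregular values and the formal monodromy. The block
indexed by $\gamma$ is the direct image of a local system on the $z$-circle
whose monodromy is one Jordan block with eigenvalue
$e^{-2\pi i\theta_\gamma}$. Conjugation changes this eigenvalue into
$e^{-2\pi i\theta'_\gamma}$. So $M^\sigma$ gives a solution with exponents
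$\theta'$.

Nonisomorphic solutions have nonisomorphic conjugates, as we see on a very
general fibre. Hence $N(\theta)\le N(\theta')$. The opposite inequality
follows by using $\sigma^{-1}$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (1) is contained in Proposition \ref{seed}.

For (2), let $\Theta$ be one of the finitely many level sets of $N$. By
Propositions \ref{constr} and \ref{linear},
\[
\Theta=\overline{\Theta_0}\setminus\bigl(\overline{\Theta_1}\setminus
(\overline{\Theta_2}\setminus\cdots)\bigr)
\]
is a Boolean combination of linear sets. Let $Q+\Z^\Gamma$ be a maximal
linear subset of some $\overline{\Theta_k}$. It is defined by congruences
$\ell\cdot\theta\equiv c\bmod\Z$, where $\ell$ runs over a basis of the
integer forms that are constant on $Q$, and $c$ is the value of $\ell$ on
$Q$. It remains to prove that $c\in\Q$.

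The set $\mathbf e(\Theta_k)$ is constructible in the torus, and its Zariski
closure is $\mathbf e(\overline{\Theta_k})$. By Proposition \ref{conj} and
induction on $k$, these sets are stable under $\operatorname{Aut}(\C)$. Hence
the irreducible component $\mathbf e(Q)$ has finitely many conjugates, and
\begin{equation}\label{alg}
e^{2\pi ic}\in\overline\Q.
\end{equation}

Now let $\tau\in\operatorname{Aut}(\C)$, and regard $K$ as a $\C$-algebra
through $\tau^{-1}$. This gives new data. Conditions (a)--(c) are algebraic,
so the corresponding level set for the new data is $\tau(\Theta)$. The closure
of a Boolean combination of linear sets is the smallest finite union of
linear sets containing it. Since $\tau$ permutes the linear sets, it commutes
with these closures. Thus \eqref{alg}, applied to the new data, gives
$e^{2\pi i\tau(c)}\in\overline\Q$ for every $\tau$.

It follows that $c$ has only countably many conjugates, so $c$ is algebraic.
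By \eqref{alg} and the Gelfond--Schneider theorem, $c$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Consider one of the congruences of Theorem \ref{main} (2). If its left side
is constant on $Q$, it holds everywhere on $Q$ or nowhere. Otherwise it fails
at $\theta$, by the minimality of $Q$, and it holds only on a locally finite
union of hyperplanes of $Q$. The rational points outside all these
hyperplanes are dense in $Q\cap\R^\Gamma$, and they satisfy the same
congruences as $\theta$.
\end{proof}

\end{document}
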